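\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Evans' approximation and the Aubry set]{Evans' Variational Approximation Need Not Identify the Aubry Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit points $u$, as $k\to+\infty$, of the minimizers of Evans' functional
\[
\int_{\T^n}e^{kH(x,Dw)}\,dx,
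\]
where $H$ is a Tonelli Hamiltonian with critical value $c_0$. Yu conjectured in 2007 that the set where $H(x,Du)=c_0$ is exactly the projected Aubry set. Tran and Yu recently proved this when the Mather quotient has zero length, hence for smooth $H$ and $n\leqslant3$, and left higher dimensions open. We show that the conjecture is false: for every $n\geqslant51$ there is a $C^\infty$ Tonelli Hamiltonian for which it fails at every limit point. The proof compares the limits selected by two Hamiltonians that agree near the Aubry set, by integrating the gradient of their difference against almost minimizing measures. The same comparison gives counterexamples of class $C^{2n-3}$ in every dimension $n\geqslant3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether the projected Aubry set $\A$ of the critical equation
\begin{equation}\label{E0}\tag{HJ$_0$}
H\big(x,Du(x)\big)=c_0\quad\text{in}\quad\T^n
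\end{equation}
can be recovered from the minimizers $u_k$ of
\begin{equation}\label{Ik}\tag{I$_k$}
I_k[w]=\int_{\T^n}e^{kH(x,Dw(x))}\,dx,\qquad\int_{\T^n}w\,dx=0,
\end{equation}
as $k\to+\infty$. Here $H$ is a Tonelli Hamiltonian and $c_0$ is its critical value. Every uniform limit point $u$ of $(u_k)_k$ is a subsolution of \eqref{E0}, and so the set
\[
D_u:=\big\{x\mid Du(x)\text{ exists and }H\big(x,Du(x)\big)=c_0\big\}
\]
contains $\A$. Yu \cite[Conjecture 3.9]{Yu} conjectured that
\begin{equation}\label{Y}\tag{Y}
D_u=\A.
\end{equation}
In other words, the approximation should select a subsolution that is strict wherever a subsolution can be strict.

We disprove \eqref{Y} for smooth Hamiltonians. We first construct a Hamiltonian with two portions of the Aubry set between which critical subsolutions can have different increments. We then change it away from $\A$ so as to impose a nonzero increment. If \eqref{Y} held for the new Hamiltonian, the minimizers would give exponentially small weight to the region where the change was made. We show that they would then keep their original increment, which is zero.

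\subsection*{History of the problem}

Evans \cite{E} introduced \eqref{Ik} as a smooth approximation of weak KAM theory. He proved that the limit points are critical subsolutions which solve the Aronsson equation, and that the normalized densities $e^{kH(x,Du_k)}$ accumulate on projected Mather measures. Yu \cite{Yu} related the limit points to the dynamics of $H$, stated \eqref{Y}, and proved it for $n=1$. The measures selected in dimension one were studied in \cite{GISY}.

The best result so far is due to Tran and Yu \cite{TY}. They proved \eqref{Y} for smooth $H$ under the assumption
\begin{itemize}
\item[($\diamond$)] the Mather quotient has $1$-dimensional Hausdorff measure zero.
\end{itemize}
By Fathi, Figalli and Rifford \cite{FFR}, ($\diamond$) holds if $n\leqslant2$ and $H\in C^2$, and if $n=3$ and $H\in C^{3,1}$. It also holds generically \cite{BC}; see \cite{Ma1,So} for related results. The validity of \eqref{Y} in higher dimensions is posed as Open Problem 4 in \cite{TY}. Hamiltonians of finite smoothness that violate ($\diamond$) were obtained in \cite{BIK,Ma2} by constructions of the type introduced by Whitney \cite{Wh}.

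\subsection*{Motivation of this paper}

Our argument has a parallel in the treatment of non-monotone vanishing discount problems by Ni, Yan and Zavidovique \cite{NYZ}, which builds on a strategy of Fathi and Iturriaga. They compare two candidate limits through their difference $f$, and use ($\diamond$) to prevent $f$ from varying along the Aubry set. In their study of extremal Mather measures, they control the derivative of such a difference by integrating Fenchel's inequality against a minimizing measure.

We make a similar comparison between the limits selected by two \emph{different} Hamiltonians, and we integrate against measures that are only \emph{almost} minimizing. The outcome replaces ($\diamond$). For two arbitrary critical subsolutions, a measure whose action exceeds the minimum by $\eps$ controls the mean of $|Df|$ by $\sqrt\eps$. For two limits of Evans' minimizers, \eqref{Y} improves this to $\eps$; see Lemma \ref{linear}. Along a path of length $\ell$ of such measures, $f$ can therefore vary by $\ell\sqrt\eps$ in the first case, but only by $\ell\eps$ in the second. Our example has paths with $\ell\approx16^m$ and $\eps\approx64^{-m}$, and this separates the two cases.

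A counterexample must violate ($\diamond$), so the constructions of finite smoothness do not suffice for the smooth conjecture. We replace their rough potential by smooth dynamics in additional variables. The ingredients are a snowflake curve of Assouad's type \cite{As}, the Smale--Williams solenoid, and successive conjugations of a Liouville flow in the manner of Anosov and Katok \cite{AK}. The device of carrying out a computation and then undoing it comes from reversible computing \cite{Be}.

\subsection*{Statement of the main result}

A Hamiltonian $H\in C^2(\T^n\times\R^n)$ is called \emph{Tonelli} if it satisfies:
\begin{itemize}
\item[(H1)] {\bf Strict convexity:} $D^2_pH(x,p)$ is positive definite for all $(x,p)$.
\item[(H2)] {\bf Superlinearity:} $H(x,p)/|p|\to+\infty$ as $|p|\to+\infty$, uniformly in $x$.
\end{itemize}

\begin{thm}\label{thm1}
For every $n\geqslant51$ there is a Tonelli Hamiltonian of class $C^\infty$ on $\T^n\times\R^n$ such that every uniform limit point $u$ of the minimizers of \eqref{Ik} satisfies
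\[
\A\subsetneq D_u.
\]
In particular, no limit point is strict outside $\A$.
\end{thm}

With finite smoothness, the conjecture already fails in dimension three.

\begin{thm}\label{thm2}
For every $n\geqslant3$ there is a Tonelli Hamiltonian of class $C^{2n-3}$ on $\T^n\times\R^n$ for which the conclusion of Theorem \ref{thm1} holds.
\end{thm}

For $n=3$ this gives a $C^3$ counterexample, just below the regularity $C^{3,1}$ that guarantees ($\diamond$).

\begin{rem}
In both theorems the Hamiltonian is a quadratic polynomial in $p$ for large $|p|$. The number $51$ is what the construction gives, and we have not tried to lower it. We do not decide \eqref{Y} for $C^\infty$ Hamiltonians with $4\leqslant n\leqslant50$, nor for real-analytic Hamiltonians.
\end{rem}

\section{Preliminaries}\label{pre}

We work on a flat torus $M$, with its volume $dx$ normalized to one. A linear change of variables turns $M$ into $\T^n$ and preserves all the objects considered. In this section $H$ is Tonelli, $L$ is its Lagrangian, and $c_0=0$.

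\subsection*{Weak KAM theory}

A \emph{critical subsolution} is a Lipschitz function $w$ with $H(x,Dw)\leqslant0$ almost everywhere. Equivalently,
\begin{equation}\label{dom}
w\big(\gamma(b)\big)-w\big(\gamma(a)\big)\leqslant\int_a^bL(\gamma,\dot\gamma)\,dt
\end{equation}
for all absolutely continuous curves. A curve giving equality is \emph{calibrated} by $w$. We call $w$ \emph{strict} on an open set if $H(x,Dw)$ has a negative essential supremum on each compact subset. The Peierls barrier is $h^\infty(x,y)=\liminf_{t\to+\infty}h_t(x,y)$, where $h_t$ is the minimal action in time $t$, and $\A=\{x\mid h^\infty(x,x)=0\}$. The \emph{Mather quotient} is the metric space obtained from the pseudo-distance $h^\infty(x,y)+h^\infty(y,x)$ on $\A$.

\begin{prop}[\cite{F,FS}]\label{wkam}
Let $w$ be a critical subsolution.
\begin{itemize}
\item[(i)] Each point of $\A$ lies on a curve $\R\to M$ calibrated by every critical subsolution.
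\item[(ii)] If $\gamma:[a,b]\to M$ is calibrated by $w$ and $a<t<b$, then $\gamma(t)\in D_w$.
\item[(iii)] Some critical subsolution is strict on $M\setminus\A$, and none is strict near a point of $\A$.
\item[(iv)] The backward and forward Lax--Oleinik evolutions $U^\mp(t,x)=T^\mp_tw(x)$ are Lipschitz and solve $\pm\partial_tU^\mp+H(x,D_xU^\mp)=0$ almost everywhere. The function $U^-$ is non-decreasing in $t$, and $U^+$ is non-increasing in $t$. If $U^-(1,x)=w(x)$, a calibrated curve defined on $[-1,0]$ ends at $x$. If $U^+(1,x)=w(x)$, a calibrated curve defined on $[0,1]$ starts at $x$.
\end{itemize}
\end{prop}

\subsection*{Evans' minimizers}

The functional $I_k$ has a unique minimizer $u_k$ among the functions of $W^{1,1}(M)$ with zero mean, by the direct method and strict convexity. For the Hamiltonian of Theorem \ref{thm1}, $u_k$ is smooth by \cite{E}, but we will not need this. Comparison with a critical subsolution gives
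\begin{equation}\label{Ik1}
I_k[u_k]\leqslant1.
\end{equation}
As in \cite{E}, it follows that $(u_k)_k$ is bounded in every $W^{1,q}(M)$ with $q<+\infty$, and that its uniform limit points are critical subsolutions.

The next lemma is a quantitative variant of \cite[Theorem 3.4]{Yu}. Its proof uses the truncation argument of \cite{TY}.

\begin{lem}\label{small}
Assume that $u_k\to u$ uniformly along a sequence, and let $S$ be a compact set disjoint from $D_u$. Then there is $\delta>0$ such that
\[
\int_Se^{kH(x,Du_k)}\,dx\leqslant e^{-4\delta k}
\]
for all large $k$ in this sequence.
\end{lem}

\begin{proof}
By compactness, it is enough to prove the bound near each $x_0\notin D_u$. By Proposition \ref{wkam} (ii) and (iv), either $T_1^-u(x_0)>u(x_0)$ or $T_1^+u(x_0)<u(x_0)$. We treat the first case; the second is symmetric.

Set $w=\int_0^1T_t^-u\,dt$. Then $w(x_0)-u(x_0)=2\eta$ for some $\eta>0$. By Jensen's inequality and Proposition \ref{wkam} (iv),
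\[
H(x,Dw)\leqslant u-T_1^-u\leqslant u-w\quad\text{a.e.}
\]
For large $k$, the set $E_k=\{w-\eta>u_k\}$ contains a fixed neighborhood of $x_0$ and lies in $\{w-u>\eta/2\}$. Comparing $u_k$ with $\max\{u_k,w-\eta\}$, we obtain
\[
\int_{E_k}e^{kH(x,Du_k)}\,dx\leqslant\int_{E_k}e^{kH(x,Dw)}\,dx\leqslant e^{-k\eta/2}.\qedhere
\]
\end{proof}

\subsection*{Whitney's extension theorem}

We use it for jets whose derivatives all vanish; see \cite[Chapter VI]{St}.

\begin{prop}\label{whitney}
Let $\Gamma$ be a compact subset of a Euclidean space, let $d>1$, and let $\phi:\Gamma\to\R$ satisfy $|\phi(y)-\phi(y')|\leqslant C|y-y'|^d$. Then $\phi$ extends to a $C^1$ function, supported in any prescribed neighborhood of $\Gamma$, with $|D\phi(y)|\leqslant C'\dist(y,\Gamma)^{d-1}$.
\end{prop}

\section{Proof of Theorem \ref{thm1}}

The proof has three parts. Lemmas \ref{linear} and \ref{force} contain the comparison between two Hamiltonians. Lemmas \ref{snow}--\ref{smooth} construct a smooth system that tests whether a point lies on a fractal curve $\Gamma$. Lemmas \ref{orbits}--\ref{subsol} estimate its action from above and from below, after which the comparison can be applied.

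Throughout this section,
\begin{equation}\label{HL}
H(x,p)=\tfrac12|p|^2+X(x)\cdot p-W(x),\qquad L(x,v)=\tfrac12|v-X(x)|^2+W(x),
\end{equation}
where $X$ and $W\geqslant0$ are of class $C^2$ and $c_0=0$. Constants are critical subsolutions. We fix $\kappa$ such that $|p|\leqslant\kappa$ whenever $H(x,p)\leqslant1$.

Let $S\subset M$ be compact. A \emph{modification of $H$ over $S$} is a Tonelli Hamiltonian $H'\geqslant H$, with critical value $0$, such that $H'-H$ has compact support contained in $S\times\R^n$. We write $I_k'$ and $u_k'$ for its functional and its minimizers. If $u'$ is a limit point of $(u_k')_k$, the set $D_{u'}$ is taken with respect to $H'$. Finally, $\varrho_r$ is an even mollifier supported in the ball of radius $r$, and $f_r=f*\varrho_r$.

\begin{lem}\label{linear}
Let $H'$ be a modification of $H$ over $S$. Assume that $u_k\to u$ and $u_k'\to u'$ along the same sequence, and that $D_{u'}\cap S=\emptyset$. Set $f=u'-u$. Then there is $C>0$ such that
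\begin{equation}\label{lin}
\int_M|Df_r|\,d\mu\leqslant C\Big(\int_MW\,d\mu+r\Big)
\end{equation}
for all $r\in(0,1)$ and all probability measures $\mu$ invariant under the flow of $X$.
\end{lem}

\begin{proof}
{\bf Step 1.} Let $\delta$ be given by Lemma \ref{small} applied to $H'$, and let $B=\max(H'-H)$. Fix $t\in(0,\frac14]$ with $tB\leqslant\delta$, and set $v_k=(1-t)u_k'+tu_k$. By convexity,
\[
H'(x,Dv_k)\leqslant(1-t)H'(x,Du_k')+tH(x,Du_k)+tB.
\]
H\"older's inequality and \eqref{Ik1} give
\[
\int_Se^{kH'(x,Dv_k)}\,dx\leqslant e^{-4\delta k(1-t)+ktB}\leqslant e^{-2\delta k}.
\]
Therefore
\[
I_k[u_k]\leqslant I_k[u_k']\leqslant I_k'[u_k']\leqslant I_k'[v_k]\leqslant I_k[v_k]+e^{-2\delta k},
\]
and in particular
\begin{equation}\label{gap}
(1-t)I_k[u_k']+tI_k[u_k]-I_k[v_k]\leqslant e^{-2\delta k}.
\end{equation}

\medskip
{\bf Step 2.} Set $\varphi_k=u_k'-u_k$ and $b=t(1-t)/2$. Since $H$ has the form \eqref{HL},
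\[
H(x,Dv_k)=(1-t)H(x,Du_k')+tH(x,Du_k)-b|D\varphi_k|^2.
\]
By the convexity of the exponential and \eqref{gap},
\[
\int_M\Big((1-t)e^{kH(x,Du_k')}+te^{kH(x,Du_k)}\Big)\Big(1-e^{-kb|D\varphi_k|^2}\Big)\,dx\leqslant e^{-2\delta k}.
\]
On $E_k:=\{H(x,Du_k)\geqslant-\delta\}$ the first factor is at least $te^{-\delta k}$. Hence $\mathbf 1_{E_k}D\varphi_k\to0$ in measure. Moreover, $I_k[u_k]\leqslant1$ and $I_k[u'_k]\leqslant 1$, so the set $\{|D\varphi_k|>2\kappa\}$ has measure at most $2e^{-k}$. The sequence $D\varphi_k$ is bounded in $L^2$ and converges weakly to $Df$. Thus, for every bounded function $\rho\geqslant0$,
\begin{equation}\label{low}
\int_M|Df|\,\rho\,dx\leqslant2\kappa\limsup_k\int_{M\setminus E_k}\rho\,dx.
\end{equation}

\medskip
{\bf Step 3.} Take $\rho=\mu*\varrho_r$. For $|\xi|\leqslant r$, Fenchel's inequality gives
\[
H\big(x+\xi,Du_k(x+\xi)\big)\geqslant Du_k(x+\xi)\cdot X(x)-W(x)-C_0r,
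\]
where $C_0$ depends only on $X$ and $W$. We integrate against $\varrho_r(\xi)\,d\xi\,d\mu(x)$. The first term on the right gives $\int D(u_k*\varrho_r)\cdot X\,d\mu$, which vanishes by invariance. The positive part of $H$ is at most $e^{kH}/k$, so
\[
\delta\int_{M\setminus E_k}\rho\,dx\leqslant\int_MW\,d\mu+C_0r+\frac{\|\rho\|_\infty}{k}.
\]
We conclude by \eqref{low}, since $\int|Df_r|\,d\mu\leqslant\int|Df|\,\rho\,dx$.
\end{proof}

The next lemma lets us impose the increments of a given subsolution away from the Aubry set.

\begin{lem}\label{force}
Let $w$ be a critical subsolution of $H$, let $S_0\subset M\setminus\A$ be compact, and let $\eps>0$. There is a modification $H'$ of $H$ over a compact set $S\subset M\setminus\A$, as smooth as $H$, with the following properties. Its projected Aubry set is $\A$, and each critical subsolution $u'$ of $H'$ satisfies
\[
\big|(u'-w)\big(\beta(1)\big)-(u'-w)\big(\beta(0)\big)\big|\leqslant2\eps\big(1+\operatorname{length}(\beta)\big)
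\]
for every Lipschitz curve $\beta:[0,1]\to S_0$.
\end{lem}

\begin{proof}
Choose an open set $O\supset S_0$ with $\ol O\cap\A=\emptyset$. We take a convex combination of $w$ and a subsolution that is strict on $M\setminus\A$. We then mollify it near $\ol O$, using a cutoff supported in $M\setminus\A$. This gives a critical subsolution $\tilde w$, strict on $M\setminus\A$ and smooth near $\ol O$, with $\|\tilde w-w\|_\infty\leqslant\eps$. Fix $\eta\in(0,\eps/2)$ such that $H(x,D\tilde w)\leqslant-2\eta$ on $O$.

Let $\chi\in C_c^\infty(O;[0,1])$ equal $1$ near $S_0$, and let $S=\supp\chi$. For $x\in O$, set
\[
K(x,p)=\sqrt{|p-D\tilde w(x)|^2+\eps^2}-2\eps-B\big(1-\chi(x)\big),
\]
where $B$ is so large that $K\leqslant H-\eta$ wherever $\chi=0$. Let $\psi$ be a smooth convex function with $\psi(t)=\max\{t,0\}$ for $|t|\geqslant\eta$. Define $H'=H+\psi(K-H)$ over $O$, and $H'=H$ elsewhere. Over $O$ we have
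\[
\max\{H,K\}\leqslant H'\leqslant\max\{H,K\}+\eta.
\]
The difference $H'-H$ has compact support in $S\times\R^n$. Since $0\leqslant\psi'\leqslant1$, $\psi''\geqslant0$ and $D^2_pK>0$, the Hamiltonian $H'$ is Tonelli.

On $O$ we have $H'(x,D\tilde w)\leqslant-\eta$. As $H'\geqslant H$, the critical value of $H'$ is $0$, and $\tilde w$ is a critical subsolution of $H'$ that is strict on $M\setminus\A$. So the Aubry set of $H'$ is contained in $\A$. The opposite inclusion holds because the Lagrangian of $H'$ is at most $L$.

Finally, a critical subsolution $u'$ of $H'$ satisfies $K(x,Du')\leqslant0$ almost everywhere in $O$. Hence $|D(u'-\tilde w)|\leqslant2\eps$ almost everywhere near $S_0$, and the estimate follows.
\end{proof}

We now turn to the construction of $X$ and $W$. From here on, $C$ denotes constants that do not depend on the indices $j$, $m$ and $J$. For $s,s'\in\T$, their distance is written $|s-s'|$. Set $N=64$, $\e(s)=\exp(2\pi\sqrt{-1}\,s)$, and
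\[
g(s)=\big(2^{-r/3}\e(2^rs)\big)_{0\leqslant r\leqslant5}\in\C^6,\qquad\zeta_m(s)=\sum_{l=0}^{m-1}4^{-l}g(N^ls).
\]
Let $\zeta=\zeta_\infty=\lim_m\zeta_m$ and $\Gamma=\zeta(\T)$. Since $|g|<2$, we have
\begin{equation}\label{zeta}
|\zeta_m|<3,\qquad|\zeta-\zeta_m|\leqslant3\cdot4^{-m},\qquad|\zeta_m'|\leqslant C\,16^m.
\end{equation}
Also $\zeta(s)=g(s)+\frac14\zeta(Ns)$ and $\zeta(-s)=\ol{\zeta(s)}$.

\begin{lem}\label{snow}
For all $s,s'\in\T$, we have $\frac12|s-s'|^{1/3}\leqslant|\zeta(s)-\zeta(s')|\leqslant C|s-s'|^{1/3}$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{zeta} with $N^{-m}$ comparable to $|s-s'|$. For the lower bound, choose an integer $a\geqslant0$ with $\frac14<2^a|s-s'|\leqslant\frac12$. The component of $\zeta$ of index $a\bmod6$ is the sum of $2^{-i/3}\e(2^is)$ over all $i\geqslant0$ with $i\equiv a\pmod6$. Between $s$ and $s'$, the term $i=a$ changes by at least $\sqrt2\,2^{-a/3}$. For $l\geqslant1$, the term $i=a-6l$ changes by at most $\pi16^{-l}2^{-a/3}$, and the term $i=a+6l$ by at most $2\cdot4^{-l}2^{-a/3}$. It remains to note that $\sqrt2-\frac\pi{15}-\frac23>\frac12$.
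\end{proof}

The graph of $\zeta$ is a repeller for the map $(s,\eta)\mapsto\big(Ns,4(\eta-g(s))\big)$. Iterating this map therefore tests whether a point is close to $\Gamma$, even in the presence of errors.

\begin{lem}\label{shadow}
Assume that $(s_l,\eta_l)\in\T\times\C^6$, $0\leqslant l\leqslant m$, satisfy
\[
|s_{l+1}-Ns_l|\leqslant\delta,\qquad\big|\eta_{l+1}-4\big(\eta_l-g(s_l)\big)\big|\leqslant\delta\qquad(0\leqslant l<m).
\]
Then $\dist(\eta_0,\Gamma)\leqslant C\delta+4^{-m}(|\eta_m|+3)$.
\end{lem}

\begin{proof}
Set $s_m'=s_m$. Going backward, let $s_l'$ be a solution of $Ns_l'=s_{l+1}'$ nearest to $s_l$. By induction, $|s_l'-s_l|\leqslant2\delta/N\leqslant\delta$. The functional equation of $\zeta$ then gives
\[
|\eta_l-\zeta(s_l')|\leqslant\tfrac14|\eta_{l+1}-\zeta(s_{l+1}')|+C\delta,
\]
and we iterate this inequality.
\end{proof}

We realize this test by isotopies of an auxiliary space, which we call a \emph{register}. Its points are $z=(\sigma,\sigma',\omega,\eta)\in\C\times\C\times\C\times\C^6=\R^{18}$, and $B_R$ is its open ball of radius $R$ centered at the origin. The point to be tested is $q=(s,y)\in Q:=\T\times\mathbb Y$, where $\mathbb Y=\C^6/(10\Z)^{12}$. We regard $\{|y|<5\}$, and hence $\Gamma$, as subsets of $\mathbb Y$. We write $\bar q=(-s,\bar y)$.

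\begin{lem}\label{isot}
There are constants $R>4$ and $R^*>R+2$, and three smooth isotopies $\Psi^t(q,\cdot)$, $t\in[0,1]$, of the register, with the following properties. Each depends smoothly on $q$, starts at the identity, is stationary for $t$ near $0$ and $1$, and is the identity outside $B_{R^*}$. Each satisfies
\[
\Psi^t(\bar q,\bar z)=\ol{\Psi^t(q,z)},\qquad\Psi^t(q,\ol B_4)\subset B_{R-1}.
\]
On $\ol B_{R+2}$, their time-one maps are as follows.
\begin{itemize}
\item[(i)] {\rm Contraction:} $z\mapsto z/4$.
\item[(ii)] {\rm Loading:} $z\mapsto z+(\e(s),0,0,y)$, provided that $|y|\leqslant4$.
\item[(iii)] {\rm Step:} if $\sigma=|\sigma|\e(\vartheta)$ with $\frac12\leqslant|\sigma|\leqslant2$, and if $|\omega|\leqslant2$, then
\[
z\mapsto\Big(|\sigma|\e(N\vartheta),\ \sigma'',\ \e(\vartheta)+\frac\omega{200},\ 4\big(\eta-g(\vartheta)\big)\Big),\qquad|\sigma''|=|\sigma'|.
\]
\end{itemize}
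\end{lem}

\begin{proof}
We first ignore the condition on the support. For (i) and (ii) we interpolate linearly, after multiplying $y$ by a radial cutoff.

For (iii), we first transform $(\omega,\eta)$ as stated and keep $(\sigma,\sigma')$ fixed. Here $\e(\vartheta)$ and $g(\vartheta)$ are regarded as functions of $\sigma$, cut off radially near $\sigma=0$. Linear interpolation joins this map to the identity. The new value of $\omega$ satisfies $|\omega|\geqslant\frac12$ and
\[
|\arg(\sigma/\omega)|\leqslant\arcsin\tfrac1{100}<\tfrac1N.
\]
Let $b$ be a smooth function of $|\omega|$, equal to $0$ near $0$ and to $\pi/2$ for $|\omega|\geqslant\frac12$. With $\hat\omega=\omega/|\omega|$ and $i\in\Z$, set
\[
U_i(\omega)=\begin{pmatrix}\hat\omega^i\sin b&-\cos b\\ \cos b&\hat\omega^{-i}\sin b\end{pmatrix}\in SU(2).
\]
Shrinking $b$ to $0$ and then undoing a constant real rotation joins $U_i$ to the identity. We apply $U_{-1}(\omega)$ to $(\sigma,\sigma')$, which subtracts $\arg\omega$ from $\arg\sigma$. Next we apply the time-one map of an angular vector field in the $\sigma$-plane that multiplies $\arg\sigma$ by $N$ on the set $\{|\sigma|\geqslant\frac12,\ |\arg\sigma|\leqslant\frac1N\}$. Finally we apply $U_N(\omega)$. The resulting argument is $N(\arg\sigma-\arg\omega)+N\arg\omega=N\arg\sigma$, and the moduli of $\sigma$ and $\sigma'$ are unchanged. This gives (iii).

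If the angular speed is chosen odd in $\arg\sigma$, all these isotopies commute with conjugation. We reparametrize them to be stationary near their endpoints, and choose $R$ so that they keep $\ol B_4$ inside $B_{R-1}$. We then multiply their generating vector fields by a radial cutoff equal to $1$ along all trajectories issued from $\ol B_{R+2}$.
\end{proof}

For $j\geqslant1$ set $m_j=j!$, and for $j\geqslant2$ set $P_j=2^j(4m_{j+1}+2)$. We define a smooth loop $G_j(\tau,q,\cdot)$, $\tau\in\T$, of diffeomorphisms of the register. It starts from the identity at $\tau=0$. On consecutive intervals of length $1/P_j$, which we call \emph{slots}, it performs $m_{j+1}$ contractions, one loading and $m_{j+1}$ steps. It then retraces this path backward, and it is the identity for $\tau\in[2^{-j},1]$.

Let $V_j=(\partial_\tau G_j)\circ G_j^{-1}$ be its generating field. In each slot, $V_j$ is one of three fixed fields run at speed $\pm P_j$. Also, $G_j$ is a composition of at most $3m_{j+1}$ maps from a fixed compact family. Hence there are constants $\Lambda\geqslant2$ and $C_r$ such that
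\begin{equation}\label{Gj}
\begin{gathered}
\|V_j\|_{C^r}\leqslant C_rP_j^{r+1},\qquad\operatorname{Lip}_zV_j\leqslant CP_j,\\
\|G_j^{\pm1}-z\|_{C^r}\leqslant e^{C_rm_{j+1}},\qquad\operatorname{Lip}_zG_j\leqslant\Lambda^{m_{j+1}}.
\end{gathered}
\end{equation}
Here and below, inverses and compositions are taken in the variable $z$, and $C^r$ norms involve all variables.

The loops are driven by a linear flow on $\T^{n-49}$ with frequency vector $\alpha=\big(1,\sum_{i\geqslant1}2^{-m_i},0,\dots,0\big)$. For $j\geqslant2$, set
\[
\nu_j=2^{m_{j-1}}\Big(-\sum_{1\leqslant i<j}2^{-m_i},1,0,\dots,0\Big)\in\Z^{n-49},\qquad\lambda_j=\nu_j\cdot\alpha.
\]
Then
\begin{equation}\label{clock}
|\nu_j|\leqslant2^{m_{j-1}+1},\qquad2^{-m_j}\leqslant\lambda_j\leqslant2^{m_{j-1}+1-m_j}.
\end{equation}
The loop $G_j$ will act at the scale $\ell_j=e^{-Am_{j-1}}$. We fix $A$ so large that
\begin{equation}\label{ell}
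R^*\ell_2\leqslant\tfrac14,\qquad R^*\Lambda^{2m_{j+1}}\ell_{j+2}\leqslant2^{-j}\ell_j\quad\text{for all }j\geqslant2.
\end{equation}
Let $\Phi_0=\Phi_1$ be the identity. For $j\geqslant2$ and $\theta\in\T^{n-49}$, define
\[
\Phi_j(\theta,q,z)=\Phi_{j-2}\Big(\theta,q,\ \ell_jG_j\big(\nu_j\cdot\theta,q,z/\ell_j\big)\Big),\qquad F_j=\ell_j^{-1}\Phi_{j-2}^{-1}.
\]
For $j\geqslant0$, set $Z_j=(\alpha\cdot\partial_\theta\Phi_j)\circ\Phi_j^{-1}$. Each $\Phi_j$ is the identity outside $B_{1/4}$, so $Z_j$ can be regarded as a vector field on $\T^{18}$. By construction,
\begin{equation}\label{frame}
\big(\alpha\cdot\partial_\theta+Z_j\cdot\partial_z\big)F_j=\lambda_jV_j(\nu_j\cdot\theta,q,F_j),\qquad\big(\alpha\cdot\partial_\theta+Z_{j-2}\cdot\partial_z\big)F_j=0.
\end{equation}

Even and odd indices act on two separate registers. Thus the loop $G_j$ is only affected by the complexity of $\Phi_{j-2}$, which is small compared with $1/\lambda_j$. We set
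\[
M=\T^{n-49}\times Q\times\T^{18}\times\T^{18},\qquad x=(\theta,q,z^0,z^1),
\]
so that $\dim M=n$. Choose a smooth function $\Omega:\R^{18}\to[0,1]$ that is radial, vanishes on $\ol B_R$, and equals $1$ outside $B_{R+1}$. Choose also a smooth function $W_0\geqslant0$ on $\mathbb Y$, invariant under conjugation, with zero set $\Gamma$. Replacing $W_0$ by its fourth power, we may assume that $W_0\leqslant C\dist(\cdot,\Gamma)^4$. Define
\begin{equation}\label{XW}
\begin{gathered}
X=\big(\alpha,\ 0,\ Z^0(\theta,q,z^0),\ Z^1(\theta,q,z^1)\big),\qquad Z^i=\lim_{j\to+\infty}Z_{2j+i},\\
W=W_0(y)+\sum_{j\geqslant2}W_j,\qquad W_j=N^{-m_j}\,\Omega\big(F_j(\theta,q,z^{j\bmod2})\big).
\end{gathered}
\end{equation}
Each $W_j$ is constant when its register variable lies outside $B_{1/4}$, so it is well defined on $M$.

\begin{lem}\label{smooth}
The field $X$ and the function $W$ are of class $C^\infty$. The Hamiltonian \eqref{HL} is invariant under the cotangent lift of the isometry
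\[
\iota(\theta,q,z^0,z^1)=(\theta,\bar q,\bar z^0,\bar z^1).
\]
\end{lem}

\begin{proof}
The numbers $P_j$, $|\nu_j|$ and $1/\ell_j$ are at most $e^{Cm_{j-1}}$. Since $m_{j+1}/m_{j-1}\to+\infty$, the chain rule and \eqref{Gj} give, by induction on $j$,
\[
\|\Phi_j^{\pm1}-z\|_{C^r}\leqslant e^{C_rm_{j+1}}
\]
with larger constants $C_r$. By \eqref{frame},
\[
Z_j-Z_{j-2}=\lambda_j(D_zF_j)^{-1}V_j(\nu_j\cdot\theta,q,F_j).
\]
This expression and $W_j$ involve $\Phi_{j-2}$ and $V_j$, but not $\Phi_j$. Hence, by \eqref{Gj} and \eqref{clock},
\begin{equation}\label{tail}
\|Z_j-Z_{j-2}\|_{C^r}+\|W_j\|_{C^r}\leqslant2^{-m_j}e^{C_rm_{j-1}}.
\end{equation}
As $m_j=jm_{j-1}$, these bounds are summable for every $r$. The invariance follows from Lemma \ref{isot}.
\end{proof}

We first exhibit orbits of small action. Let
\[
\Theta=\big\{\theta\mid\nu_j\cdot\theta\in[2^{-j},1]\bmod1\ \text{ for all }j\geqslant2\big\}.
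\]
This set has measure at least $\frac12$, and every $\Phi_j(\theta,q,\cdot)$ is the identity for $\theta\in\Theta$.

\begin{lem}\label{orbits}
There is a continuous map $\mathbf z:\T^{n-49}\times Q\to\T^{18}\times\T^{18}$, vanishing on $\Theta\times Q$, such that all the curves
\[
t\mapsto\big(\theta+t\alpha,\ q,\ \mathbf z(\theta+t\alpha,q)\big)
\]
are orbits of $X$. On these orbits,
\begin{itemize}
\item[(i)] $W=0$ if $q=(s,\zeta(s))$;
\item[(ii)] $W\leqslant CN^{-m_J}$ if $q=(s,\zeta_{m_J}(s))$, with $J\geqslant2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{Gj}, $\operatorname{Lip}_z\Phi_j\leqslant\Lambda^{2m_{j+1}}$. Hence \eqref{ell} gives
\[
|\Phi_{j+2}(\theta,q,0)-\Phi_j(\theta,q,0)|\leqslant\Lambda^{2m_{j+1}}R^*\ell_{j+2}\leqslant2^{-j}.
\]
So $\mathbf z^i=\lim_j\Phi_{2j+i}(\cdot,\cdot,0)$ exists uniformly for $i=0,1$, and we put $\mathbf z=(\mathbf z^0,\mathbf z^1)$. The curves $t\mapsto\Phi_j(\theta+t\alpha,q,0)$ solve $\dot z=Z_j$, so their limits give orbits of $X$.

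Let $j\equiv i\pmod2$. The loops of index at least $j+2$, at their own scales, preserve the closed ball of radius $R^*\ell_{j+2}$. Hence
\[
F_j(\theta,q,\mathbf z^i)=G_j(\nu_j\cdot\theta,q,\xi)\quad\text{for some }\xi\text{ with }|\xi|\leqslant R^*\ell_{j+2}/\ell_j.
\]
By \eqref{Gj} and \eqref{ell}, this point is within distance $1$ of $G_j(\nu_j\cdot\theta,q,0)$.

Now let $q=(s,\zeta_m(s))$ with $m_{j+1}\leqslant m\leqslant\infty$, and follow the point $0$ through the loop $G_j$. The contractions fix it. After the loading and $l\leqslant m_{j+1}$ steps, it satisfies
\[
\sigma=\e(N^ls),\qquad\sigma'=0,\qquad|\omega|\leqslant2,\qquad\eta=\zeta_{m-l}(N^ls).
\]
So it lies in $B_4$ at the end of every slot. By Lemma \ref{isot}, $G_j(\tau,q,0)\in B_{R-1}$ for all $\tau$, and therefore $W_j=0$ on the orbit.

This proves (i). In case (ii) it shows that $W_j=0$ for $j<J$. The remaining terms of $W$ are bounded by $\sum_{j\geqslant J}N^{-m_j}$ and, by \eqref{zeta}, by $C4^{-4m_J}$.
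\end{proof}

By Lemma \ref{orbits} (i), $L$ has orbits of zero action. Since $L\geqslant0$, we have $c_0=0$. The next lemma is the main lower bound on the action.

\begin{lem}\label{window}
There are $m_*$ and $C_1$ with the following property. Let $m\geqslant m_*$, and let $\gamma:[0,2^{m+2}]\to M$ be a curve with
\[
|y(0)|\leqslant4,\qquad\int_0^{2^{m+2}}L(\gamma,\dot\gamma)\,dt<N^{-m}.
\]
Then $\dist(y(0),\Gamma)\leqslant C_14^{-m}$.
\end{lem}

\begin{proof}
Choose $j$ with $m_j\leqslant m<m_{j+1}$, and let $i=j\bmod2$. We work on $I=[0,3/\lambda_j]$, which is contained in $[0,2^{m+2}]$ by \eqref{clock}. Note that $e^{Cm_{j-1}}=2^{o(m)}$ as $m\to+\infty$. All the statements below hold for $m$ large.

\medskip
{\bf Step 1.} By the Cauchy--Schwarz inequality,
\[
\eps:=\int_I|\dot\gamma-X(\gamma)|\,dt\leqslant C\,2^{-5m/2}.
\]
Set $\tau(t)=\nu_j\cdot\theta(0)+\lambda_jt$ and $q_0=q(0)$. For $t\in I$,
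\[
|\nu_j\cdot\theta(t)-\tau(t)|\leqslant|\nu_j|\eps,\qquad|q(t)-q_0|\leqslant\eps.
\]
Let $\xi(t)=F_j\big(\theta(t),q(t),z^i(t)\big)$, which is defined as long as $|z^i(t)|<\frac12$. By \eqref{frame},
\begin{equation}\label{xi}
\dot\xi=\lambda_jV_j\big(\tau(t),q_0,\xi\big)+r(t),
\end{equation}
where
\[
|r|\leqslant\|DF_j\|_\infty\big(|\dot\gamma-X(\gamma)|+\|Z^i-Z_j\|_\infty\big)+C\lambda_jP_j^2\big(|\nu_j|+1\big)\eps.
\]
We have $\|DF_j\|_\infty\leqslant2^{o(m)}$. Moreover, \eqref{tail} gives $\|Z^i-Z_j\|_\infty\leqslant2^{-m_{j+2}/2}\leqslant2^{-4m}$. Therefore
\begin{equation}\label{err}
\int_I|r|\,dt\leqslant2^{o(m)}\,2^{-5m/2}\leqslant4^{-m},
\end{equation}
the integral being taken over the times at which $\xi$ is defined.

\medskip
{\bf Step 2.} We claim that $\xi$ is defined and $|\xi|\leqslant R+2$ on $[0,2/\lambda_j]$. Suppose that this fails at some time $t'$. By \eqref{xi} and \eqref{err}, $\xi$ moves by at most $C\lambda_jP_j+4^{-m}<1$ in unit time. So it cannot enter $B_{R+1}$ during $[t',t'+1]\subset I$. On this interval $W\geqslant W_j=N^{-m_j}\geqslant N^{-m}$, which contradicts the bound on the action.

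\medskip
{\bf Step 3.} The interval $[0,2/\lambda_j]$ contains a full period of $\tau$ that begins at $\tau=0$. Each slot lasts a time $1/(\lambda_jP_j)$, and the field in \eqref{xi} is $C\lambda_jP_j$-Lipschitz in $\xi$. By Gronwall's inequality and \eqref{err}, the value of $\xi$ at the end of a slot is within $C4^{-m}$ of the image of its initial value under the corresponding map of Lemma \ref{isot}, with parameter $q_0=(s(0),y(0))$.

After the $m_{j+1}\geqslant m$ contractions we thus have $|\xi|\leqslant C4^{-m}$. After the loading,
\[
\big|\xi-\big(\e(s(0)),0,0,y(0)\big)\big|\leqslant C4^{-m}.
\]
For $0\leqslant l\leqslant m$, let $(\sigma_l,\sigma_l',\omega_l,\eta_l)$ be the value of $\xi$ after $l$ steps. By induction,
\[
\big||\sigma_l|-1\big|\leqslant C(l+1)4^{-m}\leqslant\tfrac12,\qquad|\omega_l|\leqslant2,
\]
so the formula of Lemma \ref{isot} (iii) applies at each of these steps. Write $\sigma_l=|\sigma_l|\e(s_l)$. Then $(s_l,\eta_l)$ satisfies the assumption of Lemma \ref{shadow} with $\delta=C4^{-m}$, and $|\eta_m|\leqslant R+2$. Since $|\eta_0-y(0)|\leqslant C4^{-m}$, the conclusion follows.
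\end{proof}

Let $q_\pm=\big(\pm\frac14,\zeta(\pm\frac14)\big)$, so that $\bar q_+=q_-$. For $f\in C(M)$, we define
\[
[f](q)=\frac1{|\Theta|}\int_\Theta f(\theta,q,0,0)\,d\theta,\qquad\Delta(f)=[f](q_+)-[f](q_-).
\]

\begin{lem}\label{subsol}
The Aubry set of $H$ is contained in $\{y\in\Gamma\}$, and there is a critical subsolution $w$ with $\Delta(w)>0$.
\end{lem}

\begin{proof}
We first show that every curve $\gamma:[0,+\infty)\to M$ satisfies
\begin{equation}\label{emul}
\int_0^\infty\dist\big(y(t),\Gamma\big)^4\,dt\leqslant C\int_0^\infty L(\gamma,\dot\gamma)\,dt.
\end{equation}
Write $d(t)=\dist(y(t),\Gamma)$ and $d_0=\min\{1,C_14^{-m_*}\}$. Where $d(t)\geqslant d_0$, we have $d^4\leqslant CW_0\leqslant CL$. The times with $0<d(t)<d_0$ are covered by the sets
\[
A_m=\big\{t\mid C_14^{-m}<d(t)\leqslant C_14^{1-m},\ d(t)<1\big\},\qquad m>m_*.
\]
By Lemma \ref{window}, the action on $[t,t+2^{m+2}]$ is at least $N^{-m}$ for each $t\in A_m$. Fubini's theorem gives $|A_m|\leqslant2^{m+2}N^m\int_0^\infty L\,dt$. Hence
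\[
\int_{A_m}d^4\,dt\leqslant C\,2^{-m}\int_0^\infty L\,dt,
\]
and \eqref{emul} follows by summation.

Each point of $\A$ lies on a curve calibrated by the zero function, that is, on a curve of zero action. By \eqref{emul}, $\A\subset\{y\in\Gamma\}$.

By Lemma \ref{snow} and Proposition \ref{whitney} with $d=3$, there is $\phi\in C^1(\mathbb Y)$ with
\[
\phi\big(\zeta(s)\big)=\sin2\pi s,\qquad|D\phi|\leqslant C\dist(\cdot,\Gamma)^2.
\]
Since $X$ has no $y$-component, $|\dot y|^2\leqslant2L$, and so $|\frac{d}{dt}\phi(y)|\leqslant C(d^4+L)$ along any curve. Suppose that $\gamma:[0,T]\to M$ ends on one of the orbits of Lemma \ref{orbits} (i). We extend $\gamma$ along this orbit at no cost, and \eqref{emul} gives
\begin{equation}\label{bar}
\phi\big(y(T)\big)-\phi\big(y(0)\big)\leqslant C_2\int_0^TL(\gamma,\dot\gamma)\,dt
\end{equation}
for a fixed constant $C_2>0$. Define
\[
w(x)=\inf\Big\{C_2^{-1}\phi\big(y(0)\big)+\int_0^TL(\gamma,\dot\gamma)\,dt\ \Big|\ T\geqslant0,\ \gamma(T)=x\Big\}.
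\]
This function is bounded and satisfies \eqref{dom}, so it is a critical subsolution. By \eqref{bar}, $w=C_2^{-1}\phi(y)$ on the orbits of Lemma \ref{orbits} (i). These contain the points $(\theta,q_\pm,0,0)$ for $\theta\in\Theta$. Thus $\Delta(w)=2/C_2$.
\end{proof}

\noindent{\it Conclusion of the proof of Theorem \ref{thm1}.}
Let $w$ be given by Lemma \ref{subsol}, let $\eps\in(0,1)$, and let $\Sigma\subset\C^6$ be the segment joining $\zeta(-\frac14)$ to $\zeta(\frac14)$. The set $\Gamma-\Sigma$ is the image of a two-dimensional set under a $\frac13$-H\"older map, so it has measure zero in $\R^{12}$. We may therefore choose $v\in\C^6$ with $|v|<\eps$ and $(\Sigma+v)\cap\Gamma=\emptyset$. Let $\beta$ be the segment in $Q$ that joins $q_-+(0,v)$ to $q_++(0,v)$ over $\Sigma+v$. By Lemma \ref{subsol}, the compact set
\[
S_0=\T^{n-49}\times\beta\times\{(0,0)\}
\]
is disjoint from $\A$.

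Let $H'$ and $S$ be given by Lemma \ref{force}. The Hamiltonian $H'$ is smooth, and its Aubry set is $\A$. The function $w$ and all critical subsolutions $u'$ of $H'$ are $\kappa$-Lipschitz. Hence $|\Delta(u')-\Delta(w)|\leqslant C\eps$, with $C$ independent of $\eps$. We fix $\eps$ so small that
\begin{equation}\label{pos}
\Delta(u')>0\quad\text{for every critical subsolution }u'\text{ of }H'.
\end{equation}

We claim that $H'$ is the required Hamiltonian. Let $u'$ be a limit point of $(u_k')_k$, and assume for contradiction that $D_{u'}\cap S=\emptyset$. Passing to a further subsequence, we may assume that $u_k\to u$. By Lemma \ref{smooth} and the uniqueness of the minimizer, $u_k\circ\iota=u_k$. Therefore $\Delta(u)=0$.

We apply Lemma \ref{linear} to $f=u'-u$. Let $\mu_q$ be the image of the Lebesgue measure under $\theta\mapsto(\theta,q,\mathbf z(\theta,q))$. By Lemma \ref{orbits}, $\mu_q$ is invariant and $\mathbf z=0$ on $\Theta\times Q$. At the points $q=(s,\zeta_{m_J}(s))$, Lemma \ref{orbits} (ii) and \eqref{lin} give
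\[
\big|D[f_r](q)\big|\leqslant2\int_M|Df_r|\,d\mu_q\leqslant C\big(64^{-m_J}+r\big).
\]
By \eqref{zeta}, these points form a curve of length at most $C\,16^{m_J}$. We integrate along it from $s=-\frac14$ to $s=\frac14$, and let $r\to0$:
\[
\Big|[f]\big(\tfrac14,\zeta_{m_J}(\tfrac14)\big)-[f]\big(-\tfrac14,\zeta_{m_J}(-\tfrac14)\big)\Big|\leqslant C\,4^{-m_J}.
\]
Letting $J\to+\infty$, we obtain $\Delta(f)=0$. Thus $\Delta(u')=0$, which contradicts \eqref{pos}.

So $D_{u'}$ meets $S$, which is disjoint from $\A$. By Proposition \ref{wkam} (i) and (ii), $\A\subset D_{u'}$. This proves that $\A\subsetneq D_{u'}$. \qed

\section{Examples}

Example 1 proves Theorem \ref{thm2}. Example 2 shows that the validity of \eqref{Y} is not determined by the Hamiltonian near its Aubry set.

\subsection{Example 1}\label{ex1}
Let $n\geqslant3$, and fix $d\in(n-\frac12,n)$. By \cite[Proposition 4.4]{As}, for every $d\in(1,n)$ there is a map $\zeta:[0,1]\to\R^n$ with
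\[
C^{-1}|s-s'|\leqslant|\zeta(s)-\zeta(s')|^d\leqslant C|s-s'|.
\]
Passing to a subarc, we may assume that the endpoints $a=\zeta(0)$ and $b=\zeta(1)$ realize the diameter of $\Gamma=\zeta([0,1])$. After scaling, $\Gamma$ lies in a small ball of $\T^n$.

Let $\rho$ be a regularized distance to $\Gamma$ \cite[Chapter VI, \S2.1]{St}. It is smooth off $\Gamma$, comparable to $\dist(\cdot,\Gamma)$, and satisfies $|D^r\rho|\leqslant C_r\rho^{1-r}$. Since $2d-2>2n-3$, the function $W=\rho^{2d-2}$ is of class $C^{2n-3}$. Consider
\begin{equation}\label{mech}
H(x,p)=\tfrac12|p|^2-W(x).
\end{equation}
Here $c_0=0$, $\A=\Gamma$, and $u_k=0$ for every $k$. By Proposition \ref{whitney}, there is a function $\phi$ with $\phi(\zeta(s))=s$ and $|D\phi|\leqslant C\rho^{d-1}$. Hence $w=\tau\phi$ is a critical subsolution for some $\tau>0$.

The arc $\Gamma$ lies in the slab between the hyperplanes through $a$ and $b$ orthogonal to $b-a$. So for each small $\eps$ there is a curve in $\T^n\setminus\Gamma$, of length bounded independently of $\eps$, that joins a point $\eps$-close to $a$ to a point $\eps$-close to $b$. We apply Lemma \ref{force} with this curve as $S_0$. For $\eps$ small, we obtain a modification $H'$ of class $C^{2n-3}$, over a compact set $S$ disjoint from $\Gamma$, all of whose critical subsolutions satisfy $u'(b)>u'(a)$.

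Let $u'$ be a limit point of $(u_k')_k$, and assume that $D_{u'}\cap S=\emptyset$. Here $X=0$, so Lemma \ref{linear} applies to $f=u'$ and to every Dirac mass. It gives $|Du'|\leqslant CW$ almost everywhere. Consequently,
\[
\big|u'(\zeta(s))-u'(\zeta(s'))\big|\leqslant C|\zeta(s)-\zeta(s')|^{2d-1}\leqslant C|s-s'|^{(2d-1)/d}.
\]
The last exponent exceeds $1$, so $u'$ is constant on $\Gamma$. This contradicts $u'(b)>u'(a)$. Hence $\A\subsetneq D_{u'}$, and Theorem \ref{thm2} is proved.

\subsection{Example 2}
The unmodified Hamiltonian \eqref{mech} satisfies \eqref{Y}, because $u=0$ and $D_u=\{W=0\}=\A$. It does not satisfy ($\diamond$). Indeed, $w$ is a difference of two critical subsolutions, so it induces a Lipschitz function on the Mather quotient, and its image is $[0,\tau]$. Thus ($\diamond$) is not necessary for \eqref{Y}. Moreover, $H$ and the Hamiltonian $H'$ of Section \ref{ex1} have the same critical value and the same Aubry set, and they coincide over a neighborhood of it. The identity \eqref{Y} holds for the first and fails for the second.

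\end{document}
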